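\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\begin{document}
\title[Order information on triples]{A Short Proof that Realizing Order
Information on Triples by a Tree is NP Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short reduction from 3-SAT showing that it is NP-complete to decide
whether order information on triples comes from a metric tree. The hard
instances are read off from points on a star by breaking ties, and a whole
truth assignment is encoded by one extra edge at the center.
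\end{abstract}

\maketitle

\section{Introduction}
Suppose that the three distances within every triple of a finite set have been
ranked, but none has been measured. Data of this kind occur in phylogenetics,
where one wants a tree with edge lengths which explains all the rankings.
Babson \cite{B} proved that deciding whether there is such a tree is
NP-complete, and that finding one when it exists is NP-hard. This paper gives
a simpler proof of both statements. The hardness argument assumes only the
NP-completeness of 3-SAT and the four point condition for trees.

The problem has been considered several times. It can be solved in polynomial
time for unweighted phylogenetic trees \cite{KW,KHM}. With arbitrary lengths,
the data still determine the edges which contain the midpoint of two elements
\cite{K}, but these edges need not suffice for a realization \cite{SF1,B}.
See \cite{MS} for an account. Shah and Farach-Colton \cite{SF2} also proved
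NP-hardness, calling the data a triangle order, and their result is the
starting point for the recent proof that recognizing leaf powers is
NP-complete \cite{DLN}. We know of no proofs other than \cite{B} and
\cite{SF2}. The full text of \cite{SF2} was not available to us, so the
comparison which follows is with \cite{B}.

We keep three ideas from \cite{B}. A clause becomes a cyclic family of
midpoint inequalities whose sum forces one of three four point expressions to
be positive. Powers of ten keep unrelated comparisons apart. A realization is
found by perturbing a tree which nearly works. In \cite{B} each variable is a
separate degree four vertex of a caterpillar. Each clause is a structure on
$48$ elements, made of four interlocking blocks and attached by a gluing
operation, and the check of the final realization is left to the reader.
Here there is no variable structure and no gluing. We place $27$ points per
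clause on a star and use the comparisons of the star itself, so that only the
ties need attention. All variables are decided at the center of the star, and
one identity (Lemma \ref{sum}) proves both directions of the reduction.

Section 2 fixes notation and section 3 gives the results. Section 4 builds a
triples structure from a case of 3-SAT. Sections 5 and 6 prove that the
structure is realizable exactly when the case is satisfiable.

\section{Notation}
\begin{definition}
A {\bf triples structure} on a finite set $X$ chooses, for all $p,q,r\in X$
with $p\neq q$, exactly one of the relations $p<_rq$ and $q<_rp$, subject to
$p<_pq$. A {\bf tree metric} on $X$ is the path metric $d$ of a finite tree
with positive edge lengths whose vertices include $X$. It is a
{\bf realization} of the structure if $p<_rq$ implies $d(r,p)<d(r,q)$.
A structure with a realization is {\bf realizable}.
\end{definition}

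Requiring the elements of $X$ to be leaves gives the same notion, since we can
move them all out onto new edges of one common length. Perturbing those
lengths then makes the distances between different pairs distinct, if desired.

Given a total order on $X$, the same data can be listed as the sets
$m\{p,q\}=\{r\mid q<_rp\}$ for $p<q$. This list is the {\bf midpoints
structure} of \cite{B}. The translation is a bijection, takes polynomial time
in both directions and does not change the realizations, so we work with
triples structures.

Every tree metric satisfies the {\bf four point condition} \cite{Bu}:
\begin{equation}\label{four}
d(p,q)+d(r,s)\leq\max\{d(p,r)+d(q,s),\ d(q,r)+d(p,s)\}.
\end{equation}
For a metric $d$ write
$$[p,q;r,s]=d(p,r)-d(q,r)-d(p,s)+d(q,s).$$
Note that $[p,q;r,s]=[r,s;p,q]=-[q,p;r,s]$.

\section{Theorem}
\begin{theorem}\label{main}
Deciding whether a triples structure (or a midpoints structure) is realizable
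is NP-complete.
\end{theorem}
\begin{proof}
Vertices outside $X$ of degree one or two can be removed from a realization,
leaving a tree with at most $2|X|$ vertices. This tree, without its lengths,
is a certificate. Indeed, after scaling, we need only test whether some
nonnegative lengths give $d(r,q)-d(r,p)\geq1$ whenever $p<_rq$, and this is a
linear program. (Edges of length zero are contracted.) So the problem is in NP.

Section 4 constructs in polynomial time a structure $\Sigma_P$ from a case $P$
of 3-SAT, which is an NP-complete problem \cite{GJ}. By Propositions
\ref{sound} and \ref{complete}, $\Sigma_P$ is realizable if and only if $P$ is
satisfiable.
\end{proof}

The theorem remains true if the data may also prescribe ties, as these only
add equations to the linear program.

\begin{corollary}
Given a realizable triples structure (or midpoints structure), it is NP-hard
to find a tree which realizes it, with or without its edge lengths.
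\end{corollary}
\begin{proof}
Given a polynomial time algorithm for this task, run it on $\Sigma_P$ up to
its time bound and test any output with the linear program above. The test
succeeds exactly when $P$ is satisfiable.
\end{proof}

\section{Encoding}
Fix a case $P$ of 3-SAT, that is, a conjunction of $C\geq1$ clauses
$\ell_1\vee\ell_2\vee\ell_3$. Here each literal $\ell$ is a variable or a
negated variable, and $\bar\ell$ denotes its negation.

\subsection{The Star}
Join rays, called {\bf legs}, at a common center $o$. There are two legs $v$
and $\bar v$ for each variable $v$ occurring in $P$, and two more legs $T$ and
$F$. Write $d_0$ for the path metric of this star and $|p|=d_0(o,p)$ for the
{\bf depth} of a point $p$.

\subsection{Clause Cycles}
To each clause $\ell_1\vee\ell_2\vee\ell_3$ assign the following cyclic list
of nine pairs of legs:
$$(\ell_1,F),\ (\bar\ell_1,\bar\ell_1),\ (T,T),\quad
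(\ell_2,F),\ (\bar\ell_2,\bar\ell_2),\ (T,T),\quad
(\ell_3,F),\ (\bar\ell_3,\bar\ell_3),\ (T,T).$$
Call a pair a {\bf ruler} if its two legs coincide and a {\bf probe}
otherwise. Number the entries of all these lists together from $1$ to $9C$,
giving the probes the smallest numbers. Write $i^+$ and $i^-$ for the numbers
of the entries just after and just before entry $i$ in its cycle. Note that
consecutive pairs have no leg in common, and that the one with the larger
number is always a ruler.

Let $X$ consist of $o$ and the following points, for $1\leq i\leq 9C$:
$$\begin{array}{lll}
x_i&\text{on the first leg of pair }i,&|x_i|=2\cdot10^i+1,\\
y_i&\text{on the second leg of pair }i,&|y_i|=2\cdot10^i,\\
z_i&\text{on the leg of the ruler }\max(i,i^+),\quad&|z_i|=|10^i-10^{i^+}|.
\end{array}$$
Every leg receives a point. From the note above we get:
\begin{equation}\label{shallow}
\text{if $z_i$ or $z_{i^-}$ lies on a leg of pair $i$, then its depth is less
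than $10^i$.}
\end{equation}
Thus $z_i$ separates $x_i,y_i$ from $x_{i^+},y_{i^+}$ in the star. Its
distance to both $y_i$ and $y_{i^+}$ is $10^i+10^{i^+}$, and its distance to
both $x_i$ and $x_{i^+}$ is one more. There are no other ties.

\begin{lemma}\label{ties}
The $27C+1$ points listed have distinct depths. If $p,q,r\in X$ satisfy
$p\neq q$ and $d_0(r,p)=d_0(r,q)$, then for some $i$ we have $r=z_i$ and
$\{p,q\}$ is $\{x_i,x_{i^+}\}$ or $\{y_i,y_{i^+}\}$.
\end{lemma}
\begin{proof}
Regard the depths as the values at $t=10$ of the polynomials $0$, $2t^i+1$,
$2t^i$ and $\pm(t^i-t^{i^+})$, which are all different. A nonzero integer
polynomial with coefficients of absolute value at most $8$ cannot vanish at
$10$, because its leading term dominates. So the depths are distinct.

Each distance is a sum or difference of two depths, and $|p|\neq|q|$, so a tie
gives $2|r|=\pm|p|\pm|q|$. By the same coefficient bound this is an identity
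of polynomials. Hence the polynomials of $p$ and $q$ agree modulo $2$. That
of a point $z_i$ agrees with no other, so $\{p,q\}$ is $\{o,y_j\}$,
$\{x_j,x_k\}$ or $\{y_j,y_k\}$. The first case gives $|r|=t^j$, which is not
on the list. In the other two, $|r|$ has odd coefficients at $t^j$ and $t^k$,
so $r=z_i$ with $\{i,i^+\}=\{j,k\}$.
\end{proof}

\begin{definition}
The triples structure $\Sigma_P$ on $X$ has $p<_rq$ whenever
$d_0(r,p)<d_0(r,q)$, and breaks the two ties at $z_i$ in opposite directions:
$$x_{i^+}<_{z_i}x_i\qquad\text{and}\qquad y_i<_{z_i}y_{i^+}.$$
\end{definition}

The depths have $O(C)$ digits, so $\Sigma_P$ is computable in polynomial time.
Say that a metric $d$ on $X$ {\bf respects} $d_0$ if $d_0(r,p)<d_0(r,q)$
implies $d(r,p)<d(r,q)$. Then a tree metric $d$ realizes $\Sigma_P$ if and
only if it respects $d_0$ and all the {\bf margins}
$$\alpha_i=d(z_i,x_i)-d(z_i,x_{i^+}),\qquad
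\beta_i=d(z_i,y_{i^+})-d(z_i,y_i)$$
are positive.

The idea is that $z_i$ must see a larger difference between $x_i$ and $y_i$
than between $x_{i^+}$ and $y_{i^+}$. This cannot hold all the way around a
cycle unless some pair $i$ looks different from $z_i$ than from $z_{i^-}$.
A ruler never does, and a probe will do so in the required direction only if
its literal is true.

\begin{example}
The construction makes sense for clauses of any length. A single clause with
one literal $\ell$ gives the cycle $(\ell,F),(\bar\ell,\bar\ell),(T,T)$.
Numbering it $1,2,3$ gives the following points, with depths in parentheses.
$$\begin{array}{c|llll}
\ell&x_1\ (21)\\
F&y_1\ (20)\\
\bar\ell&z_1\ (90)&y_2\ (200)&x_2\ (201)\\
T&z_2\ (900)&z_3\ (990)&y_3\ (2000)&x_3\ (2001)
\end{array}$$
For instance $z_1$ is at distance $110$ from $y_1$ and $y_2$, and $111$ from
$x_1$ and $x_2$.
\end{example}

\section{Realizable implies satisfiable}
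\begin{proposition}\label{sound}
If $\Sigma_P$ has a realization then $P$ has a satisfying assignment.
\end{proposition}

Let $S$ be the tree with vertex set $X$ obtained by joining consecutive points
along each leg, starting from $o$. The first lemma is a form of the known fact
that edges containing midpoints are forced; compare \cite{K},
\cite[Lemma 5.4]{B} and \cite[Section 3.1]{DLN}.

\begin{lemma}\label{split}
If a tree metric $d$ respects $d_0$ and an edge of $S$ separates $p,q$ from
$r,s$, then $[p,q;r,s]=0$.
\end{lemma}
\begin{proof}
Let the edge be $ab$, with $p,q$ on the side of $a$. Then $p,q$ are strictly
closer to $a$ than to $b$, and $r,s$ are strictly closer to $b$ than to $a$.
This holds for $d_0$ and hence for $d$. In the tree of $d$, the midpoint $m$
of the path from $a$ to $b$ therefore separates $p,q$ from $r,s$. So
$d(p,r)=d(p,m)+d(m,r)$, likewise for the other three terms, and everything
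cancels.
\end{proof}

Choose a point of $X\setminus\{o\}$ on each leg and denote it by the name of
the leg. For a literal $\ell$ put
$$\tau(\ell)=[\ell,F;\bar\ell,T]
=d(\ell,\bar\ell)+d(T,F)-d(\ell,T)-d(\bar\ell,F).$$

\begin{lemma}\label{sum}
If a tree metric $d$ respects $d_0$, then summing over the cycle of a clause
$\ell_1\vee\ell_2\vee\ell_3$ gives
$$\sum_i(\alpha_i+\beta_i)=\tau(\ell_1)+\tau(\ell_2)+\tau(\ell_3).$$
\end{lemma}
\begin{proof}
Collecting the terms which contain $x_i$ or $y_i$ turns the left side into
$$\sum_i\,[x_i,y_i;z_i,z_{i^-}].$$

If pair $i$ is a ruler, then by \eqref{shallow} the edge of $S$ leading from
$y_i$ toward $o$ separates $x_i,y_i$ from $z_i,z_{i^-}$. Its term is zero by
Lemma \ref{split}.

If pair $i$ is a probe $(\ell,F)$, then $x_i,y_i,z_i,z_{i^-}$ lie on the legs
$\ell,F,\bar\ell,T$ respectively. A bracket of points on four different legs
depends only on the legs. Indeed, if $p'\neq o$ is on the leg of $p$, then
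$$[p,q;r,s]-[p',q;r,s]=[p,p';r,s]=0$$
by Lemma \ref{split} applied to the first edge of that leg, and the other
three entries are symmetric. So the term of the probe is $\tau(\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sound}]
Let $d$ be a realization. The four point condition \eqref{four} for
$\ell,\bar\ell,T,F$ says that $\tau(\ell)$ and $\tau(\bar\ell)$ are not both
positive. So some assignment makes every literal with $\tau(\ell)>0$ true.
All margins are positive, so by Lemma \ref{sum} every clause contains such a
literal.
\end{proof}

\section{Satisfiable implies realizable}
\begin{proposition}\label{complete}
If $P$ has a satisfying assignment then $\Sigma_P$ has a realization.
\end{proposition}
\begin{proof}
Since $d_0$ takes integer values on $X$, any metric which differs from it by
less than $1/2$ on every pair respects it.

Fix a satisfying assignment and a small $\varepsilon>0$. Attach to $S$ a new
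edge of length $\varepsilon$ at $o$. Detach the leg $F$ and the legs of the
false literals from $o$, and reattach them at the far end of this edge. Each
distance grows by $0$ or $\varepsilon$, so the new metric respects $d_0$ and
each margin is $0$ or $\pm\varepsilon$. In $\tau(\ell)$ the depths cancel,
leaving $2\varepsilon$ if $\ell$ is true and $0$ if $\ell$ is false. By Lemma
\ref{sum} the margins of each cycle have a positive sum.

It remains to share out this sum by sliding points along their legs. As long
as no point passes another or leaves its leg, we have the following moves, for
$\delta$ of either sign.
\begin{enumerate}
\item[(a)] Sliding $z_i$ by $\delta/2$ away from $x_i$ transfers $\delta$ from
$\beta_i$ to $\alpha_i$, since $z_i$ separates $x_i,y_i$ from
$x_{i^+},y_{i^+}$.
\item[(b)] Sliding $x_i$ outward by $\delta$ transfers $\delta$ from
$\alpha_{i^-}$ to $\alpha_i$, since by \eqref{shallow} it moves away from both
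$z_{i^-}$ and $z_i$.
\end{enumerate}
Neither move changes any other margin. For each cycle let $\mu>0$ be the mean
of its margins. Use (a) to make every $\beta_i$ equal to $\mu$. Then go around
the cycle using (b) to make each $\alpha_i$ in turn equal to $\mu$, passing
the difference on to the next. The last one needs no move, because the sum is
preserved.

Each point has moved at most once, by a fixed multiple of $\varepsilon$. So
for small $\varepsilon$ all the moves are allowed and every distance differs
from $d_0$ by less than $1/2$. The resulting tree metric respects $d_0$ and
has positive margins, so it realizes $\Sigma_P$.
\end{proof}

\end{document}
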